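\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbf M}

\title{Foliation adjunction in arbitrary codimension}
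\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
We extend adjunction for foliations from divisors to log canonical centres of any codimension.
For centres transverse to the foliation we prove a subadjunction formula and its inversion,
and for an arbitrary centre we show that log canonicity is detected by a linearisation of the foliation.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to develop adjunction for foliations along log canonical centres of any codimension.

For varieties this theory is well understood. If $W$ is a log canonical centre of a pair $(X,\Delta)$ and $\nu\colon S\to W$ is its normalisation, then
\[
\nu^*(K_X+\Delta)\sim_{\bQ}K_S+\Delta_S+\bM_S,
\]
where $\Delta_S\ge0$ and the moduli part $\bM$ is nef on a birational model of $S$. Moreover, $(X,\Delta)$ is log canonical near $W$ if and only if $(S,\Delta_S,\bM)$ is log canonical. The formula goes back to Kawamata \cite{Kaw98}, and its inversion to Kawakita \cite{Kaw07} and Hacon \cite{Hac14}. In this generality it is due to Fujino and Hashizume \cite{FH23}.

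For a foliation $\cF$ of arbitrary rank, Cascini and Spicer \cite{CS} constructed a restricted foliation and a different on divisors, and on invariant subvarieties which are not contained in the singular locus. They proved that log canonicity passes to non-invariant divisors \cite[Theorem 1.1]{CS}, and that it need not pass to invariant ones. More is known for special classes of foliations. See \cite{SS22,Cor26} for inversion of adjunction in co-rank one on threefolds, and \cite{ACSS,CHLX,CJV} for algebraically integrable foliations.

Throughout the introduction, $X$ is a normal complex variety, $\cF$ is a foliation of rank $r$ on $X$ and $\Delta\ge0$ is a $\bQ$-divisor such that $K_{\cF}+\Delta$ is $\bQ$-Cartier. We attach to every log canonical centre $W$ of $(\cF,\Delta)$ a restricted foliation $\cF_S$ on its normalisation, see Proposition-Definition \ref{pd_restricted}. The centre may lie in the singular locus of $X$ or of $\cF$. The rank of $\cF_S$ is at least $r-\codim W$, and we call $W$ {\bf transverse} if equality holds. A divisorial centre is transverse exactly when it is not invariant. If $T_{\cF}=T_X$, then every centre is transverse. Our main result is the following:

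\begin{theorem}[= Theorem \ref{t_transverse}]\label{t_A}
Let $W$ be a transverse log canonical centre of $(\cF,\Delta)$ and let $\nu\colon S\to W$ be the normalisation.

Then there are a canonically defined $\bQ$-divisor $\Delta_S\ge0$ and a b-nef $\bQ$-Cartier b-divisor $\bM$ such that
\[
\nu^*(K_{\cF}+\Delta)\sim_{\bQ}K_{\cF_S}+\Delta_S+\bM_S.
\]
Moreover, $(\cF,\Delta)$ is log canonical at a point $x\in W$ if and only if $(\cF_S,\Delta_S,\bM)$ is log canonical at every point of $\nu^{-1}(x)$.
\end{theorem}

The log canonical case of \cite[Theorem 1.1]{CS} is one implication in the case $\codim W=1$. For $T_{\cF}=T_X$ we recover the statement for varieties recalled above.

Transversality cannot be dropped, even if $W$ is the centre of a non-invariant log canonical place, see Example \ref{ex_failure}. The reason is that $\cF_S$ forgets how $\cF$ acts on the directions normal to $W$. Once these directions are retained, adjunction and its inversion hold for all centres:

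\begin{theorem}[= Theorem \ref{t_linear}]\label{t_B}
Let $E$ be a log canonical place of $(\cF,\Delta)$, invariant or not, realised as a smooth divisor on a resolution of $X$. Let $W$ be its centre, let $C$ be the total space of its normal bundle and let $p\colon C\to W$ be the induced morphism.

Then $C$ carries a natural foliation $\cF_C$ of rank $r$ and a $\bQ$-divisor $\Delta_C$, not necessarily effective, such that $K_{\cF_C}+\Delta_C\sim_{\bQ}p^*(K_{\cF}+\Delta)$. The pair $(\cF,\Delta)$ is log canonical at $x\in W$ if and only if $(\cF_C,\Delta_C)$ is log canonical at every point of $p^{-1}(x)$.
\end{theorem}

This may be viewed as a higher rank version of the criterion of McQuillan and Panazzolo \cite[Fact I.ii.4]{MP13}, by which log canonicity of a vector field depends only on its linear part.

For an arbitrary centre we also construct a different, and we prove a subadjunction inequality:

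\begin{theorem}[cf. Theorem \ref{t_general}]\label{t_C}
Let $W$ be any log canonical centre of $(\cF,\Delta)$ and let $\nu\colon S\to W$ be the normalisation. Suppose that $W$ is projective.

Then $\nu^*(K_{\cF}+\Delta)-K_{\cF_S}$ is pseudo-effective. It remains so after subtracting any finite number of terms of the different, all of whose coefficients are non-negative.
\end{theorem}

One would like to have the formula of Theorem \ref{t_A} for every centre. We obtain it when $\cF_S$ has rank $r-\codim W$ or $r$. In the intermediate cases we do not prove that the different has finitely many components, or that the moduli part is b-nef. Note also that our statements on singularities concern the points of $W$. We do not address the openness of the log canonical locus, a question raised in \cite{CS26}.

\medskip

We briefly describe the proofs, which use neither a reduction of singularities of $\cF$ nor the Minimal Model Program. Up to sign, the log discrepancy of $(\cF,\Delta)$ is the logarithmic order of a polyvector field (cf. the K\"ahler seminorms of \cite{Tem16}). A valuation which violates log canonicity induces a filtration on the graded ring of $E$. This ring need not be Noetherian, and the main point is to recover a valuation from the filtration without losing control of the polyvector field. We do so by combining Wronskians along the leaves, as in Pereira's extactic divisors \cite{Per01}, with the smoothing of seminorms from \cite[\S1.3.2]{BGR} and \cite[Theorem 1.2.1]{Ber90}. This proves Theorem \ref{t_B}. The construction of $\cF_S$ and Theorem \ref{t_C} also use the positivity theorems of Campana and P\u aun \cite{CP19}. Theorem \ref{t_A} uses in addition the canonical bundle formula of Ambro \cite{Amb04} and Fujino--Gongyo \cite{FG14}.

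\section{Preliminaries}

We work over $\bC$. Varieties are irreducible and quasi-projective, and points need not be closed. For a $\bQ$-divisor $D$, we denote by $m_PD$ its coefficient along $P$, and we write $D=D^+-D^-$ for its decomposition into positive and negative parts.

Valuations of a function field $K$ are real valued and trivial on $\bC$. We denote by $\cO_u$ the ring of a valuation $u$, and by $u(D)$ its value on a local equation of a $\bQ$-Cartier divisor $D$. A valuation is {\bf divisorial} if it is a positive multiple of $\ord_P$ for a prime divisor $P$ on a normal model of $K$. Its restriction to a subfield containing $\bC$ is divisorial or trivial. Valuations and principal divisors extend to $K^*\otimes\bQ$, which we write multiplicatively.

\subsection{Singularities of foliated pairs}

We refer to \cite[\S2]{CS} for generalities on foliations. For a prime divisor $P$, we set $\epsilon(P)=0$ if $P$ is invariant and $\epsilon(P)=1$ otherwise. We write $D_{\rm n\text{-}inv}$ for the non-invariant part of $D$. The zeros and poles of a first integral are invariant.

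Let $\cF$ be a foliation on a normal variety $X$ and let $\Delta$ be a $\bQ$-divisor such that $K_{\cF}+\Delta$ is $\bQ$-Cartier. For a proper birational morphism $\pi\colon Y\to X$, write
\[
K_{\cF_Y}+\Delta_Y=\pi^*(K_{\cF}+\Delta).
\]
We say that $(\cF,\Delta)$ is {\bf log canonical at} $x$ if $m_P\Delta_Y\le\epsilon(P)$ for every prime divisor $P$ over $X$ whose centre contains $x$. A {\bf log canonical place} is a divisor $P$ with $m_P\Delta_Y=\epsilon(P)$. Its centre $W$ is a {\bf log canonical centre} if, in addition, the pair is log canonical at the generic point of $W$.

A {\bf b-nef $\bQ$-Cartier b-divisor} $\bM$ is given by a nef $\bQ$-divisor $M$ on a smooth projective model of $K(X)$. Its trace on a model $Y$ is $\bM_Y=\sum_{P\subset Y}\ord_P(M)P$. Log canonicity of $(\cF,\Delta,\bM)$ is defined as above, using the equality $K_{\cF_Y}+\Delta_Y+\bM_Y=\pi^*(K_{\cF}+\Delta+\bM_X)$.

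\subsection{Pfaff fields and their weights}\label{s_pfaff}

Let $K$ be a function field of dimension $n$. By a {\bf Pfaff field} of rank $r\ge0$ on $K$ we mean an expression
\[
\phi=\rho^{1/m}\,\partial_1\wedge\dots\wedge\partial_r,
\]
where $\rho\in K^*$ and the derivations $\partial_i$ form a basis of a foliation $\cF$ at the generic point. The root is formal: we identify two expressions which have a common tensor power. We set
\[
\phi(f_1,\dots,f_r)\coloneqq\rho^{1/m}\det(\partial_if_l),\qquad
\phi^{\log}(f_1,\dots,f_r)\coloneqq\frac{\phi(f_1,\dots,f_r)}{f_1\cdots f_r}.
\]
On a normal model $Y$, we view $\phi$ as a multivalued section of $\det T_{\cF_Y}$. It has a divisor $\dv_Y\phi\sim_{\bQ}-K_{\cF_Y}$. A non-zero contraction $\phi(a_1,\dots,a_q,\cdot)$ is a Pfaff field of rank $r-q$, which defines the foliation $T_{\cF}\cap\bigcap\ker da_i$. Its divisor is at least $\dv\phi$ wherever the $a_i$ are regular.

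The {\bf weight} of $\phi$ at a valuation $v$ is
\[
\wt_v\phi\coloneqq\inf_{f_i\in K^*}v\big(\phi^{\log}(f_1,\dots,f_r)\big).
\]
We write $\wt_P$ if $v=\ord_P$. In this case the associated graded ring of $K$ is $K(P)[z^{\pm1}]$, where $z$ is the class of a local equation of $P$, and each $f\in K^*$ has an initial form $\ini f$ in it. We call $t_1,\dots,t_n\in K^*$ {\bf log coordinates} for $v$ if their initial forms are algebraically independent. For the trivial valuation, this means that they form a transcendence basis.

\begin{lemma}\label{l_weight}
Let $t_1,\dots,t_n$ be log coordinates for $\ord_P$. Then
\[
\wt_P\phi=\min_{|I|=r}\ord_P\phi^{\log}(t_I)=m_P\dv\phi-\epsilon(P).
\]
In particular, weights at divisorial valuations are unchanged by finite extensions of $K$.
\end{lemma}
\begin{proof}
The forms $d\log\ini t_i$ are linearly independent. Hence the $d\log t_i$ are a basis of $\Omega^1(\log P)$ at the generic point of $P$. This module contains every $d\log f$, and the first equality follows. The middle term is the order of $\phi$ as a section of $\bigwedge^rT(-\log P)$. Since $T_{\cF}\cap T(-\log P)$ has colength $\epsilon(P)$ in $T_{\cF}$, we get the second equality. Finally, log coordinates remain log coordinates in a finite extension.
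\end{proof}

Given a pair $(\cF,\Delta)$ and a point $x\in X$, we may choose $\phi$ defining $\cF$ such that
\begin{equation}\label{e_L}
\dv_X\phi=\Delta-L,
\end{equation}
where $L\sim_{\bQ}K_{\cF}+\Delta$ is $\bQ$-Cartier and $x\notin\Supp L$. Then $\Delta_Y=\dv_Y\phi+\pi^*L$. Thus $(\cF,\Delta)$ is log canonical at $x$ if and only if $\wt_P\phi\le0$ for all $P$ whose centre contains $x$. Among these divisors, the log canonical places are those of weight zero.

We next define the initial form of $\phi$ along $P$. Choose $y_1,\dots,y_r$ such that $\ord_P\phi^{\log}(y)=\wt_P\phi$. Let $\delta_1,\dots,\delta_r$ be the vector fields tangent to $\cF$ which are dual to the $d\log y_i$. They commute, and $\phi=\phi^{\log}(y)\,\delta_1\wedge\dots\wedge\delta_r$. By Cramer's rule,
\[
\delta_if/f=\phi^{\log}(y_1,\dots,y_{i-1},f,y_{i+1},\dots,y_r)/\phi^{\log}(y),
\]
and so $\ord_P\delta_if\ge\ord_Pf$. Hence the $\delta_i$ induce commuting derivations $\bar\delta_i$ of degree zero of $K(P)[z^{\pm1}]$. We set
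\[
\ini_P\phi\coloneqq\ini(\phi^{\log}(y))\,\bar\delta_1\wedge\dots\wedge\bar\delta_r.
\]
This is a Pfaff field of rank $r$ on $K(P)(z)$. It does not depend on the $y_i$, because $(\ini_P\phi)^{\log}(\ini f_1,\dots,\ini f_r)$ is the class of $\phi^{\log}(f_1,\dots,f_r)$ in degree $\wt_P\phi$.

\subsection{Wronskians}

Let $\phi$ be a Pfaff field of rank $r$ and set
\[
N_j\coloneqq\binom{r+j}{r},\qquad \ell_j\coloneqq\frac{jN_j}{r+1}.
\]
We always take $j$ sufficiently divisible, so that $m$ divides $\ell_j$. Choose $y_1,\dots,y_r$ with $\phi(y)\ne0$, and let $\partial_1,\dots,\partial_r$ be the commuting vector fields tangent to $\cF$ which are dual to the $dy_i$. The {\bf Wronskian} of $f_1,\dots,f_{N_j}\in K$ is
\[
\Wr_j^\phi(f_1,\dots,f_{N_j})\coloneqq\phi(y)^{\ell_j}\det\big(\partial^\alpha f_l/\alpha!\big)_{|\alpha|\le j,\ l}\in K.
\]
We say that $\phi$ {\bf preserves} a subalgebra $A\subset K$ if, for all sufficiently divisible $j$, the Wronskians of elements of $A$ lie in $A$. For $g_0,\dots,g_r\in K^*$ we also set
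\[
[g_0,\dots,g_r]\coloneqq g_0^{r+1}\phi(g_1/g_0,\dots,g_r/g_0).
\]

\begin{lemma}\label{l_wronskian}
The following hold:
\begin{enumerate}
\item $\Wr_j^\phi$ does not depend on the $y_i$, and $\Wr^\phi_j(hf_\bullet)=h^{N_j}\Wr^\phi_j(f_\bullet)$.
\item If $[g_0,\dots,g_r]\neq0$, then the Wronskian of the monomials of degree $j$ in $g_0,\dots,g_r$ is $\pm[g_0,\dots,g_r]^{\ell_j}$.
\item We have $\ord_P\Wr^\phi_j(f_\bullet)\ge\sum_l\ord_Pf_l+\ell_j\wt_P\phi$. The class of $\Wr^\phi_j(f_\bullet)$ in this degree is $\Wr_j^{\ini_P\phi}(\ini f_\bullet)$.
\item If $X$ is normal and $\dv_X\phi\ge0$, then $\phi$ preserves $\cO_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\sum_{|\alpha|\le j}\alpha_i=\ell_j$ for each $i$. A change of coordinates on a leaf acts on $j$-jets by a block triangular matrix, whose diagonal blocks are the symmetric powers of the Jacobian matrix. Its determinant is therefore the $\ell_j$-th power of the Jacobian. Multiplication by $h$ acts by a triangular matrix with diagonal entries $h$. This proves (1). For (2), take $y_i=g_i/g_0$ and note that $(\partial^\alpha y^\beta/\alpha!)$ is unitriangular.

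For (3), take $y_i$ and $\delta_i=y_i\partial_i$ as in the definition of $\ini_P\phi$. The operator $y^\alpha\partial^\alpha-\delta^\alpha$ is an integral combination of the $\delta^\beta$ with $|\beta|<|\alpha|$. Hence $\Wr_j^\phi(f_\bullet)=\phi^{\log}(y)^{\ell_j}\det(\delta^\alpha f_l/\alpha!)$, and both claims follow.

We may check (4) at the generic point of a prime divisor of $X$. There we can choose regular functions $y_i$ whose differentials generate $T_{\cF}^*$. Then the $\partial_i$ and $\phi(y)^{\ell_j}$ are regular.
\end{proof}

\subsection{Some known results}

We will use {\bf Izumi's theorem} \cite{Rees89}: if two divisorial valuations $v,v'$ are centred at the same point $x$ of a normal variety, then $v\le\gamma v'$ on the local ring at $x$, for some $\gamma>0$.

We will also use {\bf Zariski's lemma}. Let $Y$ be regular, flat and projective over a discrete valuation ring, with connected special fibre $\sum b_iP_i$ of dimension $d\ge1$, and let $H$ be ample. For a divisor $D$, write $D\cdot P_i$ for $D\cdot H^{d-1}\cdot P_i$. Then the matrix $(P_i\cdot P_l)$ is negative semi-definite, and its kernel is spanned by $(b_i)$.

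For a fibration $g\colon Y\to Z$ of smooth projective varieties, let $R(g)=\sum(e_P-1)P$, where $P$ runs over the prime divisors which map onto divisors and $e_P$ is the ramification index.

\begin{theorem}[{\cite[Corollary 4.13 and Theorem 3.4]{CP19}}]\label{t_CP}
\leavevmode
\begin{enumerate}
\item A purely transcendental foliation on a smooth projective variety has pseudo-effective canonical class.
\item Let $g\colon Y\to Z$ be as above, and suppose that its discriminant and the preimage of the discriminant are simple normal crossing divisors. Let $B$ be a simple normal crossing $\bQ$-divisor with coefficients in $[0,1]$ such that $K_Y+B$ is pseudo-effective, and let $B^{\rm hor}$ be its horizontal part. Then $K_{Y/Z}+B^{\rm hor}-R(g)$ is pseudo-effective.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Amb04}, \cite[Theorem 3.6]{FG14}}]\label{t_FG}
Let $g\colon Y\to Z$ be a fibration of smooth projective varieties and let $B$ be a $\bQ$-divisor such that $K_Y+B\sim_{\bQ}0$. Suppose that $(Y,B)$ is sub log canonical over the generic point of $Z$, and that $g_*\cO_Y(\lceil\mathbf A^*\rceil)$ has rank one, where $\mathbf A^*$ is the sum of $a(P,Y,B)P$ over all divisors $P$ over $Y$ of discrepancy $a(P,Y,B)>-1$. For a prime divisor $Q$ over $Z$, let $b_Q$ be the log canonical threshold of the pullback of $Q$ over the generic point of $Q$.

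Then $-\mathbf K_Z-\sum_Q(1-b_Q)Q$ is a b-nef $\bQ$-Cartier b-divisor.
\end{theorem}

\section{Filtrations and valuations}

In this section $K$ is a function field of dimension $n$, and $A$ is a $\bC$-algebra with field of fractions $K$. We do not assume that $A$ is Noetherian.

\subsection{From filtrations to valuations}

A {\bf filtration} on $A$ is a function $\chi\colon A\to\mathbb R\cup\{\infty\}$ such that $\chi(0)=\infty$, $\chi(\bC^*)=0$ and
\[
\chi(f+g)\ge\min\{\chi(f),\chi(g)\},\qquad\chi(fg)\ge\chi(f)+\chi(g).
\]
It is a {\bf semivaluation} if the last inequality is always an equality, and it is {\bf homogeneous} if $\chi(f^k)=k\chi(f)$. The formula $\hat\chi(f)\coloneqq\lim\chi(f^k)/k$ defines a homogeneous filtration $\hat\chi\ge\chi$ \cite[\S1.3.2]{BGR}. If $\phi$ preserves $A$ and $g_i\in A\setminus\{0\}$, then a power of $[g_0,\dots,g_r]$ lies in $A$ by Lemma \ref{l_wronskian}(2). Thus we may evaluate homogeneous filtrations on it.

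\begin{proposition}\label{p_peak}
Let $\chi$ be a filtration on $A$ which is bounded above by a valuation of $K$, and let $0\ne f_0\in A$.

Then there is a semivaluation $u\ge\chi$ with $u(f_0)=\hat\chi(f_0)$ such that the following hold for every Pfaff field $\phi$ which preserves $A$, of any rank $r$, and all non-zero $g_0,\dots,g_r\in A$:
\begin{enumerate}
\item If $\omega\in\mathbb R$ and $\chi(\Wr^\phi_j(f_\bullet))\ge\sum\chi(f_l)+\ell_j\omega$ for all $j$ and all $f_l\in A$, then
$u([g_0,\dots,g_r])\ge\sum u(g_i)+\omega$.
\item If $\chi(\Wr^\phi_j(f_\bullet))\ge N_j\min\chi(f_l)$ for all $j$ and all $f_l\in A$, then
$u([g_0,\dots,g_r])\ge(r+1)\min u(g_i)$.
\end{enumerate}
\end{proposition}

If $u$ is a valuation, then the conclusion of (1) says that $\wt_u\phi\ge\omega$. The conclusion of (2) says that $u(\phi(y_1,\dots,y_r))\ge0$ for all $y_i\in\cO_u$. In that case we say that $\phi$ is {\bf regular at} $u$.

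\begin{proof}
We first show that $\hat\chi$ satisfies the inequalities required of $u$. Fix $\lambda_i<\hat\chi(g_i)$. There is a constant $\gamma$ such that $\chi(g_0^{\alpha_0}\cdots g_r^{\alpha_r})\ge\sum\alpha_i\lambda_i-\gamma$ for all $\alpha$. By Lemma \ref{l_wronskian}(2), the number $\ell_j\hat\chi([g_0,\dots,g_r])$ is at least
\[
\ell_j\sum\lambda_i-N_j\gamma\quad\text{in case (1)},\qquad N_j(j\min\lambda_i-\gamma)\quad\text{in case (2)}.
\]
Since $N_j/\ell_j=(r+1)/j$, the claim follows by letting $j\to\infty$.

For a homogeneous filtration $\kappa$ and $h\in A$ with $\kappa(h)<\infty$, set
\[
\kappa_h(f)\coloneqq\lim_{k\to\infty}\big(\kappa(h^kf)-k\kappa(h)\big).
\]
The sequence is non-decreasing. The limit $\kappa_h\ge\kappa$ is a homogeneous filtration, and $\kappa_h(hf)=\kappa(h)+\kappa_h(f)$. Since
\[
[h^kg_0,\dots,h^kg_r]=h^{k(r+1)}[g_0,\dots,g_r],
\]
the required inequalities pass from $\kappa$ to $\kappa_h$.

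Consider the set of homogeneous filtrations $\kappa\ge\hat\chi$ which satisfy the required inequalities and such that $\kappa(f_0f)=\hat\chi(f_0)+\kappa(f)$ for all $f$. It contains $\hat\chi_{f_0}$, and it is stable under suprema of chains and under $\kappa\mapsto\kappa_h$. By Zorn's lemma it has a maximal element $u$. Then $u_h=u$ whenever $u(h)<\infty$, and so $u$ is a semivaluation.
\end{proof}

We call $A$ {\bf admissible} if there is a non-zero $\theta\in\bigwedge^n{\rm Der}_{\bC}(K)$ which preserves $A$ and satisfies $\theta(A,\dots,A)\subset A$. In this case we fix $\theta$ and algebraically independent $y_1,\dots,y_n\in A$, and we set $e\coloneqq\theta(y_1,\dots,y_n)\in A\setminus\{0\}$.

\begin{lemma}\label{l_kernel}
Let $A$ be admissible and let $\mathfrak p\subset A$ be a prime ideal such that $e\notin\mathfrak p$ and $\theta(\mathfrak p,A,\dots,A)\subset\mathfrak p$. Then $\mathfrak p=0$.
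\end{lemma}
\begin{proof}
Suppose not. Since $A$ is algebraic over $\bC[y_1,\dots,y_n]$, the ideal $\mathfrak p$ contains a non-zero polynomial $g$ in the $y_i$. Choose $g$ of minimal degree. Then $e\,\partial g/\partial y_i\in\mathfrak p$ for all $i$. Hence $g$ is constant, a contradiction.
\end{proof}

To return to divisorial valuations we use monomial approximations, as in \cite{JM12}.

\begin{lemma}\label{l_approx}
Let $u$ be a valuation of $K$ such that $\wt_u\theta>-\infty$ for a Pfaff field $\theta$ of rank $n$. Let $\phi$ be a Pfaff field with $\wt_u\phi\ge\omega$, let $Y_0$ be a projective model of $K$, let $g\in K^*$ and let $\delta>0$.

Then there is a divisorial or trivial valuation $u'$ such that $\wt_{u'}\phi>\omega-\delta$, $|u'(g)-u(g)|<\delta$, and the centre of $u'$ on $Y_0$ contains the centre of $u$.
\end{lemma}
\begin{proof}
Choose $y_1,\dots,y_n$ with $u(\theta^{\log}(y))<\wt_u\theta+\delta$. Take a resolution $Y\to Y_0$ and a simple normal crossing divisor $D$ on $Y$ which supports the divisors of $\theta$, $g$, the $y_i$, $\theta^{\log}(y)$ and all the non-zero $\phi^{\log}(y_I)$. At a general closed point $\xi$ of the centre of $u$, choose a basis $d\log t_1,\dots,d\log t_n$ of $\Omega^1_Y(\log D)$, where $t_1,\dots,t_k$ define the components of $D$ through $\xi$ and the other $t_i$ are units.

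Let $u'$ be the monomial valuation in $t_1,\dots,t_k$ with weights $u(t_1),\dots,u(t_k)$. It agrees with $u$ on the functions listed above and on $\theta^{\log}(t)$. Write $d\log y=\Lambda\,d\log t$, where the matrix $\Lambda$ is regular at $\xi$. Then
\[
u'(\det\Lambda)=u(\theta^{\log}(y))-u(\theta^{\log}(t))<\delta.
\]
Up to sign, each minor of $\Lambda^{-1}$ is a minor of $\Lambda$ divided by $\det\Lambda$. Since $u'(\phi^{\log}(y_I))\ge\omega$ for all $I$, we get $u'(\phi^{\log}(t_I))>\omega-\delta$ for all $I$. These inequalities persist if we replace the weights by nearby positive rational numbers. Then $u'$ is divisorial or trivial, with log coordinates $t_i$, and we conclude by Lemma \ref{l_weight}.
\end{proof}

\subsection{Algebras preserved by a Pfaff field}

If $A$ is finitely generated and normal, then the poles of a Pfaff field which preserves $A$ are exceptional over $\Spec A$. The next two lemmas replace this fact in general. In both of them $A$ is admissible and is preserved by $\phi$. For a non-zero $s\in eA$, we denote by $\cV_s$ the set of valuations $u$ such that $u\ge0$ on $A$, $u(s)=1$, and $\phi$ and $\theta$ are regular at $u$.

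\begin{lemma}\label{l_rees}
Let $0\ne f\in A[1/s]$, and let $v$ be a valuation such that $v\ge0$ on $A$ and $v(s)>0$.

Then there is $u\in\cV_s$ with $u(f)\le v(f)/v(s)$. Moreover, $\wt_u\theta\ge-n$ for all $u\in\cV_s$.
\end{lemma}
\begin{proof}
The filtration $\chi(g)\coloneqq\sup\{k\in\mathbb Z\mid g\in s^kA\}$ on $A[1/s]$ is bounded by $v/v(s)$. By Lemma \ref{l_wronskian}(1), both $\phi$ and $\theta$ preserve $A[1/s]$ and satisfy the hypothesis of Proposition \ref{p_peak}(2). Let $u$ be the semivaluation obtained for $f_0=f$. Then $u(f)\le v(f)/v(s)$. Since $u(s^{\pm1})\ge\pm1$, we have $u(s)=1$, and so $u(e)<\infty$.

Let $g,a_2,\dots,a_n\in A$ with $u(g)=\infty$. For every $k$ we have $u(\theta(s^{-k}g,a_\bullet))\ge0$, and $\theta(s^{-k}g,a_\bullet)\equiv s^{-k}\theta(g,a_\bullet)$ modulo $gA[1/s]$. Thus $u(\theta(g,a_\bullet))=\infty$. By Lemma \ref{l_kernel}, $u$ is a valuation, and so $u\in\cV_s$.

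For the last claim, note that every $d\log h$ is an integral combination of $d\log s$ and $d\log h'$ for some $h'$ with $0\le u(h')\le1$.
\end{proof}

\begin{lemma}\label{l_tower}
Let $Y_0$ be a smooth projective model of $K$. Let $G\ge0$ be a very ample divisor whose support contains $\dv\phi$, $\dv\theta$ and the singular locus of the foliation defined by $\phi$. Set $U\coloneqq Y_0\setminus G$.

Then there are a non-zero $s\in eA$ with $\cO(U)\subset A[1/s]$, a constant $\gamma$, and a tower $Y_0\leftarrow Y_1\leftarrow\cdots$ of smooth projective compactifications of $U$ such that, for all $u\in\cV_s$,
\[
u(G)\le\gamma\qquad\text{and}\qquad\sum_{i\ge1}u\big((\dv_{Y_i}\phi)^-\big)\le\gamma.
\]
\end{lemma}
\begin{proof}
Since $\cO(U)$ is finitely generated, we can find $s$ by clearing denominators. The sheaf $\cO(G)$ is generated by finitely many elements of $A[1/s]$. Hence $u(G)$ is bounded on $\cV_s$, and so is $u(\dv_{Y_0}\theta)$.

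Given $Y_i$, let $\mathfrak b_i$ be the fractional ideal generated by the $\phi(y_1,\dots,y_r)^m$, where the $y_l$ are local regular functions. It is trivial on $U$. Choose $Y_{i+1}\to Y_i$, an isomorphism over $U$, such that $(\mathfrak b_i+\cO_{Y_i})\cO_{Y_{i+1}}=\cO(mD_i)$ for a $\bQ$-divisor $D_i\ge0$. Expressing local coordinates on $Y_{i+1}$ in terms of those on $Y_i$, and using again the formula for the minors of an inverse matrix, we find
\[
(\dv_{Y_{i+1}}\phi)^-\le D_i+K_{Y_{i+1}/Y_i}.
\]
Let $u\in\cV_s$. Since $\phi$ is regular at $u$, we have $u(D_i)=0$. Since $\theta$ is regular at $u$, for every $J$ we have
\[
\sum_{i<J}u(K_{Y_{i+1}/Y_i})=u(\dv_{Y_0}\theta)-u(\dv_{Y_J}\theta)\le u(\dv_{Y_0}\theta).\qedhere
\]
\end{proof}

\begin{proposition}\label{p_positive}
Let $A$ be admissible and preserved by a Pfaff field $\zeta$, which defines a foliation $\cH$. Suppose that $\wt_P\zeta\le0$ for every prime divisor $P$, on any model of $K$, which is not $\cH$-invariant. Let $\Sigma$ be a finite set of prime divisors on models of $K$.

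Then there is a non-zero $s\in A$ such that for every $\delta>0$ we can find $f\in K^*\otimes\bQ$ satisfying
\begin{enumerate}
\item $\ord_Pf\ge\wt_P\zeta-\delta$ for all $P\in\Sigma$; and
\item $v(f)\ge-\delta v(s)$ for every valuation $v$ which is non-negative on $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y$ be a smooth projective model, let $\Gamma_Y\coloneqq\dv_Y\zeta$ and let $\Xi_Y\coloneqq\Gamma_Y-(\Gamma_Y^+)_{\rm n\text{-}inv}$. We claim that $-\Xi_Y$ is pseudo-effective.

Take a resolution $\pi\colon Y'\to Y$ and a fibration $g\colon Y'\to Z$ inducing the algebraic part of $\cH$, so that $\cH=g^{-1}\cG$ with $\cG$ purely transcendental. By flattening and resolution, we may assume that $g$ is as in Theorem \ref{t_CP}(2), that $\Gamma_{Y'}$ has simple normal crossings, and that every divisor whose image in $Z$ has codimension at least two is $\pi$-exceptional. The map $T_{\cH}\to g^*T_{\cG}$ is surjective over the generic point of $Z$, and its kernel is the foliation induced by $g$. Hence, modulo vertical $\pi$-exceptional divisors,
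\[
-\Gamma_{Y'}\sim_{\bQ}K_{\cH}\sim K_{Y'/Z}-R(g)+g^*K_{\cG}+V,
\]
where $V\ge0$ is vertical. Let $B$ be the horizontal part of $\Gamma_{Y'}^+$. Its components are not invariant, so its coefficients are at most one by our hypothesis. On the generic fibre, $K_{Y'}+B$ is $\bQ$-linearly equivalent to $\Gamma_{Y'}^-\ge0$. Thus $K_{Y'}+B$ becomes pseudo-effective after adding the pullback of a general sufficiently ample divisor on $Z$, and this does not change the horizontal part. By Theorem \ref{t_CP}, both $K_{Y'/Z}+B-R(g)$ and $K_{\cG}$ are pseudo-effective. Hence so is $\pi_*B-\Gamma_Y\le-\Xi_Y$, as claimed.

Now choose $Y_0$ containing all the divisors in $\Sigma$, and apply Lemma \ref{l_tower} to $\zeta$. Fix $J\ge1$. By the claim, for $1\le i\le J$ there is $f_i\in K^*\otimes\bQ$ such that
\[
\dv_{Y_i}f_i\ge\Xi_{Y_i}-\tfrac1JG,
\]
where $G$ also denotes its pullback. Let $f\coloneqq(f_1\cdots f_J)^{1/J}$. The coefficient of $\Xi_{Y_i}$ along $P\in\Sigma$ is $\wt_P\zeta$ if $P$ is invariant, and it is $\min\{0,\wt_P\zeta+1\}\ge\wt_P\zeta$ otherwise. This gives (1) for $J\gg0$. A power of $f$ lies in $\cO(U)\subset A[1/s]$, and $u(f)\ge-2\gamma/J$ for all $u\in\cV_s$, since $\Xi_{Y_i}\ge-\Gamma_{Y_i}^-$. Thus (2) is clear if $v(s)=0$, and otherwise it follows for $J\gg0$ from Lemma \ref{l_rees}.
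\end{proof}

\section{Linearisation along a divisor}

Let $X$ be a normal variety, let $Y\to X$ be a projective resolution and let $E\subset Y$ be a smooth prime divisor with centre $W$. Let $C$ be the total space of the normal bundle of $E$ and let $p\colon C\to W$ be the induced morphism. Then $K(C)=K(E)(z)$. For a Pfaff field $\phi$ on $K(X)$, we write $\phi_0\coloneqq\ini_E\phi$.

Let $R$ be the local ring of $X$ at a point of $W$, or the ring of an affine open set which meets $W$. The graded ring $\gr_ER$ associated to $\ord_E$ has field of fractions $K(C)$. Its part of degree zero is $R/I_W$, and its elements are regular functions on $p^{-1}(\Spec R/I_W)$. By Lemma \ref{l_wronskian}, if $\dv\phi\ge0$ on $\Spec R$ then $\phi_0$ preserves $\gr_ER$. In particular $\gr_ER$ is admissible: we take $\theta=\Theta_0$, where $\Theta$ is a non-zero wedge product of $\dim X$ derivations of $R$.

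\subsection{Adjunction to the normal bundle}

Let $u$ be a divisorial valuation of $K(E)$ or of $K(C)$. We denote by $u^\circ$ the valuation of $K(C)$ given by $u^\circ(\sum f_iz^i)=\min u(f_i)$ for $f_i\in K(E)$. It is divisorial or trivial.

Now let $u=\frac1b\ord_P$, where $P$ is a prime divisor over $E$ and $b$ is a positive integer. After blowing up $Y$, we may assume that $P\subset E$. Let $z,y$ be regular parameters of $Y$ at the generic point of $P$, with $E=\{z=0\}$. For $N\in\bQ_{>0}$, the {\bf lift} $u_N$ is the monomial valuation of $K(X)$ with $u_N(z)=N$ and $u_N(y)=1/b$. If $f\in K(X)^*$ and $\ini f=\bar fz^k$, then
\begin{equation}\label{e_lift}
u_N(f)=kN+u(\bar f)\qquad\text{for }N\gg0.
\end{equation}
If $f$ is regular at the generic point of $P$, then $u_N(f)\le kN+u(\bar f)$ for all $N$.

\begin{lemma}\label{l_lift}
Suppose that $\wt_E\phi=0$. Then
\begin{enumerate}
\item $\wt_u\phi_0\le\wt_{u^\circ}\phi_0$ for every divisorial valuation $u$ of $K(C)$, and the right hand side does not depend on the choice of $z$;
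\item $\wt_{u_N}\phi=\wt_{u^\circ}\phi_0$ for $u=\frac1b\ord_P$ as above and $N\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_2,\dots,t_n$ be log coordinates for $u|_{K(E)}$ and let $t_1=z$. These are log coordinates for $u^\circ$, even if $u^\circ$ is defined using a different $z$. Since $\phi_0$ has degree zero, the $m$-th powers of the $\phi_0^{\log}(t_I)$ lie in $K(E)$, where $u$ and $u^\circ$ agree. This proves (1).

For (2), complete $z,y$ by units which restrict to a transcendence basis of $K(P)$. We obtain log coordinates for $\ord_E$ and for every $u_N$, whose initial forms are log coordinates for $u^\circ$. We conclude by Lemma \ref{l_weight} and \eqref{e_lift}.
\end{proof}

\begin{lemma}\label{l_transfer}
Let $x\in W$, let $R=\cO_{X,x}$ and suppose that $\dv\phi\ge0$ near $x$. Let $w$ be a divisorial valuation of $K(X)$ and let $v$ be a valuation of $K(C)$ such that
\[
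0\le w(f)\le v(\ini f)\qquad\text{for all non-zero }f\in R.
\]

Then for every $\delta>0$ there is a divisorial or trivial valuation $u$ of $K(C)$ such that $u\ge0$ on $\cO_{W,x}$ and $\wt_u\phi_0>\wt_w\phi-\delta$. Given $t\in R$ with $w(t)=v(\ini t)=1$, we may also require that $|u(\ini t)-1|<\delta$.
\end{lemma}
\begin{proof}
Let $A=\gr_ER$. For a non-zero homogeneous $g\in A$, set
\[
\chi(g)\coloneqq\sup\{w(f)\mid f\in R,\ \ini f=g\}.
\]
In general, let $\chi(g)$ be the minimum over the homogeneous components of $g$. This is a filtration with $0\le\chi\le v$. We apply Lemma \ref{l_wronskian}(3) both to $E$ and to $w$. By multilinearity, we get
\[
\chi\big(\Wr_j^{\phi_0}(g_\bullet)\big)\ge\sum\chi(g_l)+\ell_j\wt_w\phi\qquad\text{for all }g_l\in A.
\]
The same holds for $\Theta$ in place of $\phi$.

Apply Proposition \ref{p_peak} with $f_0=e$, or with $f_0=e(\ini t)^k$ for $k\gg0$ if $t$ is given. We obtain a semivaluation $u\ge\chi$ with $u(e)<\infty$. By Proposition \ref{p_peak}(1) for $\theta=\Theta_0$, the ideal $\{u=\infty\}$ satisfies the hypothesis of Lemma \ref{l_kernel}. Thus $u$ is a valuation, $\wt_u\theta\ge\wt_w\Theta>-\infty$ and $\wt_u\phi_0\ge\wt_w\phi$. If $t$ is given, then $u(f_0)\le v(f_0)$ implies that $1\le u(\ini t)\le1+v(e)/k$. We conclude by Lemma \ref{l_approx}, applied on a model which dominates a compactification of $W$.
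\end{proof}

Suppose that $E$ is a log canonical place of $(\cF,\Delta)$. Choose $\phi$ as in \eqref{e_L}, with $W\not\subset\Supp L$. The {\bf linearisation} of $(\cF,\Delta)$ along $E$ consists of the foliation $\cF_C$ defined by $\phi_0$ and the $\bQ$-divisor $\Delta_C\coloneqq\dv_C\phi_0+p^*L$. It does not depend on the choice of $\phi$, and $K_{\cF_C}+\Delta_C\sim_{\bQ}p^*(K_{\cF}+\Delta)$.

\begin{theorem}\label{t_linear}
Let $\cF$ be a foliation on a normal variety $X$ and let $\Delta\ge0$ be such that $K_{\cF}+\Delta$ is $\bQ$-Cartier. Let $E$ be a log canonical place with centre $W$ and let $x\in W$.

Then $(\cF,\Delta)$ is log canonical at $x$ if and only if $(\cF_C,\Delta_C)$ is log canonical at every point of $p^{-1}(x)$.
\end{theorem}
\begin{proof}
We may assume that $L=0$. If $u\ge0$ on $\cO_{W,x}$, then $u|_{K(E)}$ has a centre on $E$, since $E\to W$ is proper. For a suitable $z$, the centre of $u^\circ$ on $C$ is the preimage of that centre, and so it meets $p^{-1}(x)$. By Lemma \ref{l_lift}(1), the condition on $(\cF_C,\Delta_C)$ is therefore equivalent to
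\begin{equation}\label{e_cond}
\wt_u\phi_0\le0\quad\text{for all divisorial $u$ on $K(C)$ with $u\ge0$ on $\cO_{W,x}$.}
\end{equation}
By Lemma \ref{l_lift}, this holds if $(\cF,\Delta)$ is log canonical at $x$.

Conversely, let $P$ be a divisor over $X$ whose centre contains $x$ and such that $\wt_P\phi>0$. We may assume that $P\subset Y$. Choose points $\xi\in P$ and $\xi'\in E$ over $x$. By Izumi's theorem there is $\gamma>0$ such that, for all non-zero $f\in\cO_{X,x}$,
\[
\ord_Pf\le\ord_\xi f\le\gamma\ord_{\xi'}f\le\gamma\ord_{\xi'}(\ini f).
\]
In the last term we view $\xi'$ as a point of the zero section of $C$. Thus Lemma \ref{l_transfer} applies to $w=\ord_P$, and \eqref{e_cond} fails.
\end{proof}

\subsection{Comparing divisors with the same centre}

Let $\eta$ be the generic point of $W$, let $k\coloneqq K(W)$ and let $k_E$ be the algebraic closure of $k$ in $K(E)$. Let $\zeta$ be a Pfaff field such that $\dv\zeta\ge0$ near $\eta$ and $\wt_E\zeta=0$. For a divisorial valuation $v$ of $k_E$, we set
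\[
\mu_E(\zeta,v)\coloneqq\sup\{\wt_u(\ini_E\zeta)\mid u\text{ divisorial on }K(C),\ u|_{k_E}=v\}\in\mathbb R\cup\{\infty\}.
\]
We will show that this depends only on $\zeta$ and $v|_k$. We need a version of Izumi's theorem which is exact on a given function. Its proof is modelled on the intersection theoretic argument of \cite{BFJ14}.

\begin{lemma}\label{l_tube}
Suppose that $\codim W\ge2$ and $k_E=k$. Let $x\in W$ be a point such that $\cO_{W,x}$ is a discrete valuation ring, with normalised valuation $v$, and let $t\in R\coloneqq\cO_{X,x}$ restrict to a uniformiser. Let $u$ be a divisorial valuation of $K(E)$ which extends $v$.

Then the lifts $u_N$ may be chosen so that $u_N(t)=1$ and the following holds. For every $N\gg0$ there is $N'$ such that $w\ge u_N$ on $R$ for every valuation $w$ with $w\ge0$ on $R$, $w(t)=1$ and $w(E)\ge N'$.
\end{lemma}
\begin{proof}
We work over $\Spec R$. Blowing up $Y$ over $\{t=0\}$ changes $w(E)$ by a bounded amount. Thus we may assume that $E+\dv t$ has simple normal crossings, that the special fibre of $E\to\Spec\cO_{W,x}$ is $\sum_{i\ge0}b_iP_i$, and that $u=\frac1{b_0}\ord_{P_0}$. This fibre is connected, since $k_E=k$. Let $y_i$ be a local equation of the component of $\dv t$ which cuts out $P_i$.

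By Zariski's lemma, there is a $\bQ$-divisor $V_0$ supported on $\sum_{i\ge1}P_i$ such that $(V_0-E|_E)\cdot P_i<0$ for all $i\ge1$. Write
\[
V\coloneqq V_0+N\sum b_iP_i=\sum b_i\lambda_iP_i.
\]
Then $\lambda_0=N$, and all the $\lambda_i$ are positive for $N\gg0$. Let $w_i$ be the monomial valuation at $P_i$ with $w_i(z)=\lambda_i$ and $w_i(y_i)=1/b_i$. We take $u_N=w_0$.

Let $0\ne f\in R$ and let $\sigma\coloneqq\min_iw_i(f)$. At a point $\xi$ of the special fibre, $f$ lies in the ideal generated by the monomials $z^a\prod y_i^{\alpha_i}$ such that
\begin{equation}\label{e_monomial}
a\lambda_i+\alpha_i/b_i\ge w_i(f)\qquad\text{whenever }\xi\in P_i.
\end{equation}
We claim that $w_0(f)=\sigma$. Suppose that $w_i(f)=\sigma$ for some $i\ge1$. Then some monomial $z^ay_i^\alpha$, with $\alpha=b_i(\sigma-a\lambda_i)$, appears in the $w_i$-initial form of $f$. Its coefficient is a non-zero section of $\cO_{P_i}(-aE-\alpha P_i)$. By \eqref{e_monomial}, for $l\ne i$ this section vanishes along $P_i\cap P_l$ to order at least $b_l(w_l(f)-a\lambda_l)$. Since $\sum b_lP_l$ is numerically trivial, taking degrees gives
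\[
0\le\sum_{l\ne i}b_l\,(w_l(f)-\sigma)\,P_l\cdot P_i\le a\,(V-E|_E)\cdot P_i\le0.
\]
Hence $w_l(f)=\sigma$ for every $P_l$ which meets $P_i$. The claim follows by connectedness.

Now let $w$ be as in the statement, with $w(E)\ge\max\lambda_i$. Its centre $\xi$ lies in the special fibre of $E$, and $\sum b_iw(y_i)=1$, where the sum is over the $P_i$ containing $\xi$. Each monomial as in \eqref{e_monomial} has value at least $\sum b_iw(y_i)(a\lambda_i+\alpha_i/b_i)\ge\sigma$. Thus $w(f)\ge\sigma=u_N(f)$.
\end{proof}

\begin{proposition}\label{p_independent}
Let $E$ and $E'$ be divisors with centre $W$. Let $\zeta$ be a Pfaff field such that $\dv\zeta\ge0$ near $\eta$ and $\wt_E\zeta=\wt_{E'}\zeta=0$. Let $v$ and $v'$ be divisorial valuations of $k_E$ and $k_{E'}$ which agree on $k$.

Then $\mu_E(\zeta,v)=\mu_{E'}(\zeta,v')$.
\end{proposition}
\begin{proof}
There is nothing to prove if $\codim W=1$. Otherwise, we may assume that the preimage of $W$ in $Y$ is a simple normal crossing divisor which contains $E$ and $E'$. Let $E_1,\dots,E_l$ be its components which dominate $W$.

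We first reduce to the case where $k_{E_i}=k$ for all $i$. Let $\tilde k/k$ be a finite Galois extension into which all the $k_{E_i}$ embed, and let $\tilde v$ be an extension of $v|_k$ to $\tilde k$. Take an \'etale neighbourhood of $\eta$ with residue field $\tilde k$. After base change, $E_i$ splits into components which are geometrically irreducible over $\tilde k$, one for each $k$-embedding $k_{E_i}\to\tilde k$. Choose an embedding of $k_E$ for which $\tilde v$ restricts to $v$. A valuation of $K(C)$ which extends $v$ has an extension to the field $K(C)\otimes_{k_E}\tilde k$ which restricts to $\tilde v$, since the Galois group acts transitively on the extensions of $v$. By Lemma \ref{l_weight}, $\mu_E(\zeta,v)$ can therefore be computed using the corresponding component and $\tilde v$. The same holds for $E'$. Thus we may assume that $k_{E_i}=k$ for all $i$, and $v=v'$.

We may compactify and modify $X$ and $Y$ without changing them over $\eta$. After rescaling $v$, we may then assume that $x$, $t$ and $R$ are as in Lemma \ref{l_tube}, and that $\dv t+\sum E_i$ has simple normal crossings. We may also assume that $\dv\zeta\ge0$ near $x$, since multiplying $\zeta$ by $h\in R\setminus I_W$ adds $v(h|_W)$ to both sides.

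Let $u$ be a divisorial valuation of $K(E)$ which extends $v$. Fix $N\gg0$ and set $w\coloneqq u_N$, so that $\wt_w\zeta=\wt_{u^\circ}(\ini_E\zeta)$. Call $E_i$ \emph{good} if there is $N'$ such that $w'\ge w$ on $R$ for every valuation $w'$ with $w'\ge0$ on $R$, $w'(t)=1$ and $w'(E_i)\ge N'$. By Lemma \ref{l_tube}, $E$ is good.

Suppose that $E_i$ is good, with constant $N'$, and that $E_i\cap E_{i'}$ dominates $W$. A suitable monomial valuation along a component of $E_i\cap E_{i'}\cap\{t=0\}$ is a divisorial valuation $u'$ of $K(E_{i'})$ which extends $v$ and satisfies $u'(E_i)\ge N'$. By \eqref{e_lift}, its lifts satisfy $u'_{N''}(E_i)\ge N'$ for $N''\gg0$. Hence $u'_{N''}\ge w$ on $R$, and Lemma \ref{l_tube} shows that $E_{i'}$ is good. The fibre of $Y\to X$ over $\eta$ is connected, and so $E'$ is good.

In particular, there is a divisorial valuation $u'$ of $K(E')$ which extends $v$ and has a lift $u'_{N''}\ge w$ on $R$. Extend $u'$ monomially to $K(E')(z)$ by giving $z$ the value $N''$. Then $w(f)\le u'(\ini_{E'}f)$ for all non-zero $f\in R$, with equality for $f=t$. We apply Lemma \ref{l_transfer} to $E'$. It yields a valuation whose restriction to $k$ is $\lambda v$, with $|\lambda-1|<\delta$, and at which $\ini_{E'}\zeta$ has weight greater than $\wt_w\zeta-\delta$. Letting $\delta\to0$, we get $\mu_{E'}(\zeta,v)\ge\wt_{u^\circ}(\ini_E\zeta)$. By Lemma \ref{l_lift}(1) it follows that $\mu_{E'}(\zeta,v)\ge\mu_E(\zeta,v)$, and we conclude by symmetry.
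\end{proof}

From now on we write $\mu(\zeta,v)$, where $v$ is a divisorial valuation of $k$ or of $k_E$, and we write $\mu(\zeta,Q)$ if $v=\ord_Q$.

\section{Adjunction}

Throughout this section $\cF$ is a foliation of rank $r$ on a normal variety $X$, and $\Delta\ge0$ is such that $K_{\cF}+\Delta$ is $\bQ$-Cartier. We fix a log canonical centre $W$ of codimension $c$, with normalisation $\nu\colon S\to W$, and a log canonical place $E$ with centre $W$. We keep the notation $\eta,k,k_E,C,p$, and we choose $\phi$ as in \eqref{e_L} with $\eta\notin\Supp L$. Let $\overline C=C\cup E_\infty$ be the $\mathbb P^1$-bundle over $E$ which compactifies $C$.

\subsection{Construction of the restricted foliation}

For $a\in\cO_{X,\eta}$, let $\bar a\in k$ be its residue. Let $q\ge0$ be the largest integer for which there are $a_1,\dots,a_q\in\cO_{X,\eta}$ with $\phi_0(\bar a_1,\dots,\bar a_q,\cdot)\ne0$. We call such a tuple a {\bf frame}. Fix a frame and set
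\[
\zeta\coloneqq\phi(a_1,\dots,a_q,\cdot).
\]
Then $\dv\zeta\ge0$ near $\eta$, $\wt_E\zeta=0$ and $\zeta_0=\phi_0(\bar a_1,\dots,\bar a_q,\cdot)$. Let $\cH\subset\cF_C$ be the foliation defined by $\zeta_0$. By the maximality of $q$, every element of $k$ is a first integral of $\cH$. Since the general fibre of $p$ has dimension $c$, we have $q\ge r-c$.

In the next two proofs we replace $X$ by an affine neighbourhood of $\eta$ on which $\dv\zeta\ge0$, and we set $A\coloneqq\gr_E\cO(X)$. Note that $\wt_{E_\infty}\zeta_0=0$, because $\zeta_0$ has degree zero.

\begin{lemma}\label{l_bertini}
Let $P$ be a prime divisor on a model of $K(C)$ such that $\ord_P$ is trivial on $k$. Then $\wt_P\zeta_0\le0$. In particular, this holds whenever $P$ is not $\cH$-invariant.
\end{lemma}
\begin{proof}
Suppose first that $P$ is not $\cH$-invariant. Then $\ord_P$ is automatically trivial on $k$, and $P$ is not $\cF_C$-invariant. Near a general point of $P$ both foliations are smooth. Choose analytic coordinates $(\mathbf x,\mathbf y,\mathbf z)$ such that $\cF_C$ is given by $d\mathbf z=0$ and $\cH$ is given by $d\mathbf y=d\mathbf z=0$. If $\phi_0=\rho\,\partial_{\mathbf y}\wedge\partial_{\mathbf x}$, then $\zeta_0=\rho\det(\partial\bar a/\partial\mathbf y)\,\partial_{\mathbf x}$. The determinant is a first integral of $\cH$, so it has neither a zero nor a pole along $P$. Hence $\wt_P\zeta_0=\wt_P\phi_0$. This is at most zero by \eqref{e_cond} for $x=\eta$.

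We may therefore apply Proposition \ref{p_positive} to $\zeta_0$. Let $P$ be any divisor as in the statement and take $\Sigma=\{P,E_\infty\}$. We obtain a fixed divisor $T\ge0$ on $\overline C$, namely $E_\infty$ plus the closure of $\dv_Cs$, and for each $\delta>0$ an element $f$ such that
\begin{equation}\label{e_T}
\dv_{\overline C}f+\delta T\ge0
\end{equation}
and $\ord_Pf\ge\wt_P\zeta_0-\delta$. The generic fibre of $\overline C\to W$ is projective. Hence the effective $\bQ$-divisors on it which are $\bQ$-linearly equivalent to $T$ have bounded order along $P$. Thus $\ord_Pf\le O(\delta)$, and we conclude by letting $\delta\to0$.
\end{proof}

\begin{lemma}\label{l_psef}
Let $Z$ be a smooth projective model of $k_E$ or of $k$, and let $D$ be a $\bQ$-divisor on $Z$ such that $m_QD\le\mu(\zeta,Q)$ for all prime divisors $Q\subset Z$.

Then $-D$ is pseudo-effective. Moreover, $\mu(\zeta,Q)<\infty$ for all $Q$.
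\end{lemma}
\begin{proof}
It suffices to treat $k_E$. Indeed, if $Z$ is a model of $k$, we may pull $D$ back to a model of $k_E$, lower its coefficients along the divisors contracted over $Z$, and push forward.

Choose a dense open set $Z^\circ\subset Z$ which is disjoint from $D$, which is also an open set of the Stein factorisation of $\overline C\to W$, and whose complement is a divisor $\sum Q_i$. Fix $\varepsilon>0$. For each $i$, choose a divisor $P_i$ on a model of $K(C)$ such that $\ord_{P_i}$ restricts to $e_i\ord_{Q_i}$, with $e_i>0$, and
\[
\wt_{P_i}\zeta_0\ge e_i(m_{Q_i}D-\varepsilon).
\]
Let $g\colon Y\to Z$ be a smooth projective model of $K(C)$ which contains the $P_i$ and agrees with $\overline C$ over $Z^\circ$. Let $H$ be a very ample divisor on $Y$.

Apply Proposition \ref{p_positive} with $\Sigma=\{E_\infty\}\cup\{P_i\}$. As in \eqref{e_T}, there is a fixed divisor $T$ on $Y$, with no component over $\sum Q_i$, such that for each $\delta>0$ we can write
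\[
\dv_Yf+\delta T=F+V,\qquad m_{P_i}V\ge\wt_{P_i}\zeta_0-\delta.
\]
Here $V$ is supported over $\sum Q_i$, and $F\ge0$ has no component over $\sum Q_i$.

Localise at the generic point of $Q_i$, and let $P$ run over the components of the special fibre. We have $F\cdot P\ge0$, and the degree of $F$ on the whole fibre is $O(\delta)$. Hence $F\cdot P=O(\delta)$, and so $V\cdot P=O(\delta)$. By Zariski's lemma, $V=\lambda_i\,g^*Q_i+O(\delta)$ over the generic point of $Q_i$, for some $\lambda_i\in\mathbb R$. Comparing coefficients along $P_i$, we get $\lambda_i\ge m_{Q_i}D-\varepsilon-O(\delta)$.

Let $h$ be the degree of $H^c$ on a general fibre of $g$. Intersecting with $H^c$ and pushing forward, we find
\[
g_*(F\cdot H^c)+h\sum\lambda_iQ_i\equiv O(\delta).
\]
The first term is effective. Letting $\delta\to0$, we see that $-D+\varepsilon\sum Q_i$ is pseudo-effective. Letting $\varepsilon\to0$ proves the first claim.

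All but finitely many $Q\subset Z$ are dominated by a divisor on $C$ which is not in the support of $\dv\zeta_0$. Such a divisor is $\cH$-invariant, and so $\mu(\zeta,Q)\ge0$. Hence a divisor $D$ as in the statement exists. If $\mu(\zeta,Q)=\infty$, then $-D-NQ$ is pseudo-effective for all $N$, which is impossible.
\end{proof}

\begin{propdef}\label{pd_restricted}
There is a unique foliation $\cF_S$ on $S$ such that the image of $T_{\cF_C}$ under $dp$, at the generic point of $C$, is the pullback of $T_{\cF_S}$. It has rank $q\ge r-c$ and it does not depend on $E$.

We call $\cF_S$ the {\bf restricted foliation}, and we say that $W$ is {\bf transverse} if $q=r-c$.
\end{propdef}
\begin{proof}
Choose rational vector fields $\partial_1,\dots,\partial_q$ tangent to $\cF_C$ and dual to $d\bar a_1,\dots,d\bar a_q$. Together with $T_{\cH}$ they span $T_{\cF_C}$. A vector field tangent to $\cF_C$ which kills all the $\bar a_l$ is tangent to $\cH$, and so it kills $k$. This applies to $[\partial_i,\partial_l]$, and to $[\xi,\partial_i]$ for $\xi$ tangent to $\cH$.

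Let $b\in\cO_{X,\eta}$ and set $g\coloneqq\partial_i\bar b$. By the above, $g$ is a first integral of $\cH$. If $\lambda\in\bC$ and $g\ne\lambda$, then replacing $a_i$ by $b-\lambda a_i$ gives another frame. The corresponding Pfaff field $\zeta^\lambda$ satisfies
\begin{equation}\label{e_frame}
\zeta^\lambda_0=(g-\lambda)\zeta_0.
\end{equation}
Suppose that $g$ is transcendental over $k$. Take a projective model on which $g$ and $p$ are morphisms. For general $\lambda$, the divisor $\{g=\lambda\}$ has a component $P$ which dominates $W$ and is not in the support of $\dv\zeta_0$. Since $P$ is $\cH$-invariant, we get $\wt_P\zeta_0^\lambda>0$. This contradicts Lemma \ref{l_bertini}, and so $g\in k_E$.

By \eqref{e_frame} and Lemma \ref{l_psef}, for every divisorial valuation $v$ of $k_E$ we have
\begin{equation}\label{e_g}
v(g-\lambda)=\mu(\zeta^\lambda,v)-\mu(\zeta,v).
\end{equation}
By Proposition \ref{p_independent}, this depends only on $v|_k$. Suppose that $g$ is not constant and let $g'$ be a conjugate of $g$ over $k$. On a normal projective model of a Galois closure, $g'/g$ and $(g'-1)/(g-1)$ have no zeros or poles. Hence they are constant, and $g'=g$. Thus $g\in k$. It follows that the $\partial_i$ restrict to commuting derivations of $k$, and we let $\cF_S$ be the foliation which they span.

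Let $E'$ be another log canonical place with centre $W$. By Lemma \ref{l_bertini} and Theorem \ref{t_linear}, the pair defined by $\zeta$ is log canonical at $\eta$. Hence $0\ge\wt_{E'}\zeta\ge\wt_{E'}\phi=0$, and so $(\ini_{E'}\phi)(\bar a_1,\dots,\bar a_q,\cdot)\ne0$. By symmetry, $E$ and $E'$ have the same $q$ and the same frames. Let $g'\in k$ be defined like $g$, using $E'$. Then $g=\lambda$ if and only if $g'=\lambda$, since both mean that replacing $a_i$ by $b-\lambda a_i$ does not give a frame. If $g$ is not constant, then \eqref{e_g} and Proposition \ref{p_independent} give $g=g'$ as before.
\end{proof}

\subsection{Construction of the different}

Let $\phi_S\coloneqq\partial_1\wedge\dots\wedge\partial_q$, viewed as a Pfaff field on $k$. For all $b_1,\dots,b_q\in k$ we have
\begin{equation}\label{e_symbol}
\phi_0(b_1,\dots,b_q,\cdot)=\phi_S(b_1,\dots,b_q)\,\zeta_0.
\end{equation}
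For a prime divisor $Q$ over $S$, we define the {\bf coefficient of the different} along $Q$ to be
\[
d(Q)\coloneqq m_Q\dv\phi_S+\ord_Q(\nu^*L)+\mu(\zeta,Q).
\]
By \eqref{e_symbol}, a change of frame multiplies $\zeta_0$ by an element of $k^*$, and it divides $\phi_S$ by the same element. A change of $\phi$ alters the last two terms by opposite amounts. By Proposition \ref{p_independent}, $d(Q)$ therefore depends only on $(\cF,\Delta)$ and $Q$. Below, $\epsilon(Q)$ refers to the foliation $\cF_S$.

\begin{theorem}\label{t_general}
Let $W$ be a log canonical centre of $(\cF,\Delta)$. Then the following hold:
\begin{enumerate}
\item $d(Q)\ge0$ for every prime divisor $Q\subset S$.
\item Suppose that $W$ is projective. Let $\sigma\colon S'\to W$ be a projective resolution and let $D$ be a $\bQ$-divisor on $S'$ with $m_QD\le d(Q)$ for all $Q\subset S'$. Then
\[
\sigma^*(K_{\cF}+\Delta)-K_{\cF_{S'}}-D
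\]
is pseudo-effective. In particular, $\nu^*(K_{\cF}+\Delta)-K_{\cF_S}$ is pseudo-effective, in the sense that it is the pushforward of a pseudo-effective divisor on $S'$.
\item Let $x\in W$. If $d(Q)\le\epsilon(Q)$ for every $Q$ whose centre on $W$ contains $x$, then $(\cF,\Delta)$ is log canonical at $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proof of (1). Let $x\in W$ be the image of the generic point of $Q$. We may assume that $L=0$ near $x$, so that $\phi_0$ preserves $A\coloneqq\gr_E\cO_{X,x}$. Choose $f\in k^*$ which has a pole along $Q$ and along no other divisor of $S$ over $x$. Choose a non-zero $s\in eA$ with $sf\in A$. Let $v$ be the order along a prime divisor of $C$ which dominates $Q$. Then $v\ge0$ on $A$ and $v(f)<0$, so $v(s)>0$. By Lemma \ref{l_rees} there is $u\in\cV_s$ with $u(f)<0$. Since $u\ge0$ on $\cO_{W,x}$, the restriction $u|_k$ is a positive multiple of $\ord_Q$.

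Choose $b_1,\dots,b_q\in\cO_{S,Q}$ with $\ord_Q\phi_S(b)=m_Q\dv\phi_S$. By \eqref{e_symbol}, the Pfaff field $\zeta'\coloneqq\phi_S(b)\zeta_0$ is regular at $u$. Given $f_i\in K(C)^*$ and $\delta>0$, there are positive integers $n_i$ and elements $h_i\in k^*$ such that $0\le u(h_if_i^{n_i})<\delta$. The $h_i$ are first integrals of $\cH$. Hence replacing $f_i$ by $h_if_i^{n_i}$ multiplies $(\zeta')^{\log}(f_\bullet)$ by a positive integer, and so $u((\zeta')^{\log}(f_\bullet))\ge-r\delta$. It follows that $\wt_u\zeta'\ge0$.

We now apply Lemma \ref{l_approx} on a model dominating a compactification of $S$, taking for $g$ a local equation of $Q$. The resulting valuations still restrict to multiples of $\ord_Q$, close to $u|_k$. Therefore $d(Q)=\ord_Q\phi_S(b)+\mu(\zeta,Q)\ge0$.

\medskip

Proof of (2). We have $K_{\cF_{S'}}\sim-\dv\phi_S$. Thus the first claim is Lemma \ref{l_psef}, applied to $D-\dv\phi_S-\sigma^*L$. By (1) we may take $D$ to be exceptional over $S$, and the second claim follows.

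\medskip

Proof of (3). We may assume that $L=0$. Then, by Lemma \ref{l_weight},
\begin{equation}\label{e_d}
d(Q)-\epsilon(Q)=\wt_Q\phi_S+\mu(\zeta,Q).
\end{equation}
Let $u$ be a divisorial valuation of $K(C)$ with $u\ge0$ on $\cO_{W,x}$. By \eqref{e_symbol} we have $\wt_u\phi_0\le\wt_{u|_k}\phi_S+\wt_u\zeta_0$. The right hand side is at most zero, by Lemma \ref{l_bertini} if $u|_k$ is trivial, and by \eqref{e_d} otherwise. Thus \eqref{e_cond} holds, and Theorem \ref{t_linear} applies.
\end{proof}

\subsection{Transverse centres}

\begin{theorem}\label{t_transverse}
Let $W$ be a transverse log canonical centre of $(\cF,\Delta)$.

Then $\Delta_S\coloneqq\sum_{Q\subset S}d(Q)Q$ is an effective $\bQ$-divisor, $\bM\coloneqq-\sum_Q\mu(\zeta,Q)Q$ is a b-nef $\bQ$-Cartier b-divisor, and
\[
\nu^*(K_{\cF}+\Delta)\sim_{\bQ}K_{\cF_S}+\Delta_S+\bM_S.
\]
Moreover, $(\cF,\Delta)$ is log canonical at $x\in W$ if and only if $(\cF_S,\Delta_S,\bM)$ is log canonical at every point of $\nu^{-1}(x)$.
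\end{theorem}
\begin{proof}
By assumption $\cH$ has rank $c$, and so it is the foliation induced by $p$. Hence $\tau\wedge\zeta_0$ is a well defined Pfaff field on $K(C)$ for every Pfaff field $\tau$ on $k_E$, and $\phi_0=\phi_S\wedge\zeta_0$. Let $u$ be a divisorial valuation of $K(C)$. Log coordinates for $u|_{k_E}$ can be completed to log coordinates for $u$ by adding $c$ elements. A subset of these on which $\tau\wedge\zeta_0$ does not vanish must contain the $c$ added elements. Thus Lemma \ref{l_weight} gives
\begin{equation}\label{e_product}
\wt_u(\tau\wedge\zeta_0)=\wt_{u|_{k_E}}\tau+\wt_u\zeta_0.
\end{equation}

Let $g\colon Y\to Z$ be a fibration between smooth projective models of $K(C)$ and $k_E$. Let $\tau$ be a non-zero rational section of $\det T_Z$ and set $B\coloneqq\dv_Y(\tau\wedge\zeta_0)$. Then $K_Y+B\sim_{\bQ}0$, and the log discrepancy of $(Y,B)$ at $u$ is $-\wt_u(\tau\wedge\zeta_0)$. By \eqref{e_product} and Lemma \ref{l_bertini}, $(Y,B)$ is sub log canonical over the generic point of $Z$. Moreover, a divisor $P$ over $Y$ which dominates $Z$ has discrepancy $-m_P\dv\zeta_0$.

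We now check the rank condition in Theorem \ref{t_FG}. Let $f$ be a non-zero element of the generic stalk of $g_*\cO_Y(\lceil\mathbf A^*\rceil)$. Since $m\dv\zeta_0$ is integral on every model, we have
\begin{equation}\label{e_rank}
\ord_Pf\ge-m\cdot m_P(\dv\zeta_0)^-\qquad\text{for every $P$ over $Y$ which dominates $Z$.}
\end{equation}
Apply Lemma \ref{l_tower} to $A\coloneqq\gr_E\cO_{X,\eta}$, $\zeta_0$ and $Y_0=Y$, with $G$ containing the poles of $f$. Each $u\in\cV_s$ is trivial on the subfield $k\subset A$, and so its centre on $Y_i$ dominates $Z$. By \eqref{e_rank}, we have $u(f)\ge-m\,u((\dv_{Y_i}\zeta_0)^-)$ for all $i$. The right hand side tends to zero, and so $u(f)\ge0$. By Lemma \ref{l_rees}, $v(f)\ge0$ for every valuation $v$ which is non-negative on $A$. Thus $f$ is regular on the generic fibre of $p$. It has no pole along $E_\infty$ either, by \eqref{e_rank} and the equality $\wt_{E_\infty}\zeta_0=0$. Hence $f\in k_E$, as required.

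By \eqref{e_product}, the thresholds in Theorem \ref{t_FG} are $b_Q=-\wt_Q\tau-\mu(\zeta,Q)$. Thus $1-b_Q=m_Q\dv\tau+\mu(\zeta,Q)$. We take $\mathbf K_Z=-\dv\tau$. After replacing $Z$ by a higher model, Theorem \ref{t_FG} gives a nef $\bQ$-divisor $M$ on $Z$ such that $\mu(\zeta,v)=-v(M)$ for every divisorial valuation $v$ of $k_E$.

By flattening, there is a smooth projective model $S'$ of $k$ whose normalisation $Z'$ in $k_E$ dominates $Z$. By Proposition \ref{p_independent}, the pullback of $M$ to $Z'$ is the pullback of $\bM_{S'}$ under the finite morphism $Z'\to S'$. Thus $\bM_{S'}$ is a nef $\bQ$-divisor, and $\mu(\zeta,v)=-v(\bM_{S'})$ for every divisorial valuation $v$ of $k$. In other words, $\bM$ is b-nef and $\bQ$-Cartier.

On every normal model $\sigma\colon S''\to W$, the definition of $d(Q)$ now reads
\[
-\dv\phi_S+\sum_{Q\subset S''}d(Q)Q+\bM_{S''}=\sigma^*L.
\]
This proves the formula, and $\Delta_S\ge0$ by Theorem \ref{t_general}(1). It also shows that $(\cF_S,\Delta_S,\bM)$ is log canonical at the points of $\nu^{-1}(x)$ if and only if $d(Q)\le\epsilon(Q)$ for all $Q$ whose centre on $W$ contains $x$. We may assume that $L=0$ near $x$. Then \eqref{e_d} and \eqref{e_product} give
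\[
d(Q)-\epsilon(Q)=\sup\{\wt_u\phi_0\mid u\text{ divisorial on }K(C),\ u|_k=\ord_Q\}.
\]
The valuations which are trivial on $k$ satisfy \eqref{e_cond}, since $(\cF,\Delta)$ is log canonical at $\eta$. Hence our condition is equivalent to \eqref{e_cond}, and we conclude by Theorem \ref{t_linear}.
\end{proof}

\subsection{Additional remarks}

\subsubsection{Divisors}
Let $W=\{z=0\}$ be a non-invariant prime divisor and let $\Delta=W+\Delta'$, with $W\not\subset\Supp\Delta'$. In local coordinates which straighten $\cF$, we see that $\phi_0=z\partial_z\wedge\phi_W$, where $\phi_W=(z^{-1}\phi(z,\cdot))|_W$ is the Pfaff field used in \cite[Lemma 3.5]{CS}. Thus $W$ is transverse, $\bM\sim_{\bQ}0$ and $\Delta_S$ is the different ${\rm Diff}_S(\cF,\Delta')$ of \cite{CS}.

At the other extreme, suppose that $q=r$, with $W$ of any codimension. Then $\zeta^m$ is a unit at $\eta$, and $\mu(\zeta,v)=v(\zeta|_W)$. Hence $\Delta_S=\sum d(Q)Q$ is again an effective $\bQ$-divisor, and $\nu^*(K_{\cF}+\Delta)\sim_{\bQ}K_{\cF_S}+\Delta_S$. This applies to every invariant prime divisor $W=\{z=0\}$ which is not contained in $\Supp\Delta$. In that case $\cF_C$ is the graph of the Bott connection: it is spanned by the vector fields
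\[
\xi|_W+(\xi(z)/z)|_W\,z\partial_z,\qquad\xi\in T_{\cF}.
\]
By Theorem \ref{t_linear}, the second summand accounts for the failure of adjunction on singularities observed in \cite{CS}.

\subsubsection{Failure of adjunction on singularities for non-transverse centres}
In view of \cite[Theorem 1.1]{CS}, one might hope that log canonicity passes to the centre of any non-invariant log canonical place. The following variant of \cite[Example 3.20]{CS} shows that it does not.

\begin{example}\label{ex_failure}
Let $X=\mathbb A^4$ with coordinates $x,y,z_1,z_2$, and let $\cF$ be defined by
\[
\phi=(z_1\partial_{z_1}+z_2\partial_{z_2})\wedge(x^2\partial_x+y^2\partial_y+z_1\partial_{z_1}).
\]
Then $\dv\phi=0$ and $\phi^{\log}(z_1,z_2)=-1$, so $\cF$ is log canonical everywhere. The blow up of $W=\{z_1=z_2=0\}$ extracts a non-invariant log canonical place. The restricted foliation is generated by $x^2\partial_x+y^2\partial_y$. It has rank $r-c+1$, and it is not log canonical at the origin.
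\end{example}

\subsubsection{The role of Wronskians}
It would not be enough to require that a tensor power of a Pfaff field maps a ring to itself. For instance, $t^{-1}\partial_t^{\otimes3}$ defines a morphism $(\Omega^1_X)^{\otimes3}\to\cO_X$ on the cusp $X=\Spec\bC[t^2,t^3]$, but it has a pole on the normalisation. In particular, the lifting statement \cite[Proposition 3.1]{CS} does not hold for arbitrary tensor powers. Our arguments do not use it.

\end{document}
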